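\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\calo}{\mathcal O}
\newcommand{\arrow}{\longrightarrow}
\newcommand{\Mer}{\operatorname{Mer}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Fix}{\operatorname{Fix}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\par\smallskip{\bf Step #1:}}

\begin{document}

\begin{center}
{\LARGE\bf The holography principle\\[1mm] and its exact range}\\[4mm]
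Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $S$ be a smooth rational curve with ample normal bundle in a simply
connected complex manifold $M$ which is covered by deformations of $S$.
Verbitsky's holography principle asserts that meromorphic functions and
sections of vector bundles extend from a neighbourhood of $S$ to $M$.
We show that this fails in every dimension $n\geq 3$, even for rational
projective $M$, and that the same statement for $k$-dimensional
submanifolds is true exactly when $2k\geq n$. For rational curves, the
missing hypothesis is that the deformations through a general point form
a connected set; it is necessary when $M$ is projective. Under this
hypothesis we prove the principle in a stronger form: $S$ may have any
dimension, ampleness is replaced by chain connectedness of a free family,
and meromorphic maps to compact K\"ahler manifolds extend as well. With no
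hypothesis on $M$, an ample rational curve satisfies the principle on a
canonical Riemann domain over $M$. Finally, a compact simply connected
manifold of dimension at least $3$ covered by ample rational curves always
contains one for which the principle holds.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Neighbourhoods of ample rational curves}

A smooth rational curve $S$ in a complex manifold $M$ is called {\bf ample}
if its normal bundle $NS$ is ample. Let $U$ be a connected neighbourhood
of $S$. This paper is about the following two properties.
\begin{description}
\item[(i)] $H^0(M,B)\arrow H^0(U,B)$ is bijective for each holomorphic
vector bundle $B$ on $M$.
\item[(ii)] The restriction $\Mer(M)\arrow\Mer(U)$ of meromorphic
functions is bijective.
\end{description}
The holography principle of Verbitsky (\cite[Theorems 1.1, 3.1, 3.4]{V})
states that both hold if $M$ is simply connected and covered by smooth
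ample deformations of $S$.

The proof in \cite{V} continues a section along the deformations of $S$
and infers that its domain of existence is a covering of $M$ (Step 2 in
the proof of Theorem 3.1). What actually follows is that this domain maps
onto $M$, and we shall see that the statement is false as soon as
$\dim M\geq 3$. Our aim is to find out when the principle is true, and to
prove it there in a stronger form.

All extension problems will be treated at once. A {\bf domain over} $M$ is
a Hausdorff space $E$ with a local homeomorphism $\pi:E\to M$. It is
{\bf locally Stein} if each point of $M$ has a neighbourhood $V$ such that
all components of $\pi^{-1}(V)$ are Stein.

\begin{definition}
A compact connected subset $S\subset M$ is {\bf holographic} if, for every
locally Stein domain $E$ over $M$, every continuous section of $E$ over
$S$ extends to a continuous section over $M$.
\end{definition}

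If $S$ is holographic, each connected neighbourhood $U$ satisfies (i),
(ii), and also the following non-linear property (Claim \ref{germs}).
\begin{description}
\item[(iii)] For each holomorphic fibre bundle over $M$ with compact
K\"ahler fibre, meromorphic sections over $U$ extend to $M$.
\end{description}
This includes meromorphic maps to compact K\"ahler manifolds, and singular
holomorphic distributions and foliations.

\subsection{Holography principle}

\begin{definition}
A {\bf family} in $M$ is a diagram
$T\stackrel{p}{\longleftarrow}\cS\stackrel{e}{\arrow}M$ of connected complex
manifolds, where $p$ is a proper submersion with connected fibres $\cS_t$
of positive dimension. Its {\bf members} are the sets $S_t=e(\cS_t)$. The
family {\bf covers} $M$ if $e$ is surjective, and is {\bf free} if $e$ is a
submersion. It is {\bf ample} if $e$ embeds each $\cS_t$ as a submanifold
with ample normal bundle.
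\end{definition}

The smooth ample deformations of an ample rational curve $S$ form a free
ample family, which we call {\bf the complete family of} $S$.

\begin{theorem}\label{main}
Let $M$ be a simply connected complex manifold covered by a free family.
Assume that
\begin{description}
\item[(a)] $e^{-1}(x)$ is connected for all $x$ in a dense subset of $M$;
\item[(b)] any two points of $M$ are joined by a finite chain of members.
\end{description}
Then every member is holographic, and hence satisfies (i), (ii), (iii).

Condition (b) holds automatically if the family is ample. If $M$ is
projective and the family is the complete family of an ample rational
curve $S$, then (a) is necessary: without it both (i) and (ii) fail for all
sufficiently small $U\supset S$.
\end{theorem}
\begin{proof} See Subsection \ref{proofmain}.\end{proof}

For projective $M$ and ample $NS$, the field $\Mer(U)$ is finite over
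$\Mer(M)$ by \cite{Har}. Equality is classical for $\C P^n$
(\cite{Ba}, \cite{HM}), and the degree was studied for quasilines in
\cite{IN}. The closest earlier results are due to Koll\'ar. In
\cite[Theorem 2]{Ko3} he proved (i) and (ii) when $M$ is a simply connected
quasiprojective homogeneous space and the translates of $S$ satisfy (b).
In \cite{Ko4} he related (a) to the Lefschetz property of algebraic families
of curves, so in the algebraic case Theorem \ref{main} overlaps with his
work. Connected fibres of $e$ are also assumed in the argument for (i)
sketched by Kaledin in the appendix to \cite{V}, though not in the theorems
of that paper. Theorem \ref{main} requires neither algebraicity,
compactness nor homogeneity of $M$, and the members need not be rational,
smooth or ample. Continuation along chains, which we use, is familiar from
\cite{HwM} and \cite{Ko3}.

\subsection{The range of the original statement}

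Whether (a) can be omitted depends only on the dimensions.

\begin{theorem}\label{range}
Let $1\leq k<n$.
\begin{description}
\item[(1)] Let $2k\geq n$. If an $n$-dimensional complex manifold $M$ is
covered by an ample family of $k$-dimensional submanifolds, then every
member is holographic. Here $M$ need not be simply connected and the
family need not be free.
\item[(2)] Let $2k<n$. There is a simply connected $n$-dimensional complex
manifold $M$ with $\Mer(M)=\C$, covered by a free ample family, such that
each member has a neighbourhood $U$ isomorphic to a neighbourhood of a linear
$\C P^k\subset\C P^n$. Both (i) and (ii) fail for $U$.
\item[(3)] For each $n\geq 3$ there is a rational projective manifold of
dimension $n$, covered by the smooth ample deformations of a rational
curve, for which both (i) and (ii) fail.
\end{description}
\end{theorem}
\begin{proof} See Subsections \ref{large}, \ref{folded} and \ref{lattes}.
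\end{proof}

Thus the statement of \cite{V} is true for surfaces, where simple
connectedness is superfluous. In higher dimension it fails even for
quasilines (curves with $NS=\calo(1)^{n-1}$), and the transcendence degree
can drop from $n$ on $U$ to $0$ on $M$. Part (1) uses the positivity theorem
of Fulton and Lazarsfeld, a standard tool for moving submanifolds of
projective manifolds (\cite{FL}, \cite{P}). The idea of destroying
meromorphic functions by gluing, used in (2), appears in \cite{FLP} and
\cite{FLS}; our task is to keep $M$ simply connected and covered by one
family.

\subsection{Envelopes and twistor spaces}

For rational curves, a good deal remains true without (a).

\begin{theorem}\label{rational}
Let $M$ be a complex manifold.
\begin{description}
\item[(1)] Each ample rational curve $S\subset M$ lifts to a holographic
curve in a canonical simply connected domain $\widehat M$ over $M$. The
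image of $\widehat M$ in $M$ is the union of the smooth ample deformations
of $S$.
\item[(2)] If $M$ is simply connected and the map $e$ of the complete family
of $S$ has a continuous section, then $S$ is holographic in $M$. This
applies to the twistor lines of any simply connected twistor space.
\item[(3)] Let $M$ be compact and simply connected, with $\dim M\geq 3$. If
every point of $M$ lies on an ample rational curve, then $M$ contains a
holographic ample rational curve.
\end{description}
\end{theorem}
\begin{proof} See Section \ref{curves}.\end{proof}

By (2), the principle is valid for twistor spaces, which are the main
subject of \cite{V}. By (1), the fields $\Mer(U)$ do not depend on $U$ once
$U$ is small; for surfaces this is a theorem of Lvovski (\cite{L}). Part (3)
is an analogue, for manifolds which need not be K\"ahler, of Koll\'ar's
construction of rational curves with the Lefschetz property by smoothing
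(\cite{Ko2}, \cite[Remark 7]{Ko4}).

\section{Domains and rational curves}

Manifolds are Hausdorff and have a countable base. The manifold $M$ is
connected, of dimension $n\geq 2$. Sections and lifts are continuous, and
$\Delta$ denotes the unit disc.

\subsection{Domains over a manifold}

A domain $E$ over $X$ need not be connected or map onto $X$. For a map
$g:Y\to X$, the pullback $g^*E=Y\times_XE$ is a domain over $Y$, whose
sections are the lifts of $g$ to $E$. We use three elementary facts.
\begin{description}
\item[(D1)] The set where two lifts of the same map agree is open and closed.
\item[(D2)] A section over a compact set extends to a neighbourhood.
\item[(D3)] Let $\sigma$ be a section over $\Omega\subset X$. Suppose that
$x\in\overline\Omega$ has arbitrarily small neighbourhoods meeting $\Omega$
in connected sets, and that $\sigma(x_j)$ converges in $E$ for some sequence
$x_j\to x$. Then $\sigma$ agrees near $x$ with a section defined on a
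neighbourhood of $x$.
\end{description}
To see (D3), apply (D1) to $\sigma$ and the local section through the limit.

Let $e:Y\to X$ be a holomorphic submersion. Call an equivalence relation on
$Y$ {\bf admissible} if it is a union of connected components of the manifold
$Y\times_XY$. Any intersection of admissible relations is admissible. If $h$
is a lift of $e$ to a domain over $X$, the relation $h(y)=h(y')$ is
admissible by (D1).

\begin{lemma}\label{quotient}
If $\rho$ is admissible, then $Y/\rho$ is a domain over $X$.
\end{lemma}
\begin{proof}
The projections $\rho\to Y$ are open, so $Y\to Y/\rho$ is open. Since $\rho$
is closed in $Y\times Y$, the quotient is Hausdorff. Let $W=V\times F$ be a
product of balls in $Y$ on which $e$ is the projection to $V$. Then
$W\times_XW$ is connected and meets the diagonal, so it lies in $\rho$.
Therefore the image of $W$ in $Y/\rho$ maps homeomorphically onto $V$.
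\end{proof}

\subsection{Locally Stein domains}

The pullback of a locally Stein domain by a holomorphic map is locally
Stein, because over a small ball each of its components is a closed
submanifold of a product of Stein manifolds. Embedding a Stein component in
$\C^N$ as a closed submanifold, we also obtain:
\begin{description}
\item[(D4)] Suppose that the components of $E$ over $V$ are Stein. Let
$\Omega\subset\Omega'\subset V$ be connected open sets such that all
holomorphic functions extend from $\Omega$ to $\Omega'$. Then all sections
of $E$ extend from $\Omega$ to $\Omega'$.
\end{description}

\begin{claim}\label{germs}
A holographic subset satisfies (i), (ii) and (iii) for each connected
neighbourhood $U$.
\end{claim}
\begin{proof}
Let $E$ be the \'etal\'e space of the sheaf of objects in question. By the
identity theorem, $E$ is Hausdorff, and an object on $U$ or $M$ is determined
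by its germ along $S$. It remains to see that $E$ is locally Stein. By the
theorem of Oka and Docquier--Grauert (\cite{DG}), a connected domain over a
ball $V\subset\C^n$ is Stein if, for each polydisc biholomorphically embedded
in $V$, its sections extend from Hartogs figures to the polydisc. Choose $V$
so that the bundle under consideration is trivial on it. The required
extension is then the theorem of Hartogs for holomorphic functions, of
E.~E.~Levi for meromorphic functions, and of Ivashkovich (\cite{I}) for
meromorphic maps to a compact K\"ahler manifold.
\end{proof}

\subsection{Deformations of rational curves}\label{defo}

We recall some standard facts (\cite[II.1, II.3, II.7]{Ko1}; on a complex
manifold the Douady space replaces the Hilbert scheme).

Ample rational curves in $M$ form a manifold with tangent spaces
$H^0(S,NS)$. Its component through $S$ is the base of the complete family
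of $S$. This family is free because $NS$ is globally generated.

A map $f:\C P^1\to M$ is {\bf $m$-free} ($m\geq 0$) if
$f^*TM\otimes\calo(-m)$ is globally generated, and {\bf very free} if it is
$1$-free. The $m$-free maps form a manifold with tangent spaces $H^0(f^*TM)$,
and on it evaluation at any fixed subscheme of length at most $m+1$ is a
submersion. In particular, each component $T$ of the space of very free maps
gives a free family with $\cS=T\times\C P^1$. An embedding is very free if
and only if its image is ample. For $n\geq 3$, a general deformation of a
very free map is an embedding: each of the conditions $f(z)=f(z')$ and
$df(z)=0$ has codimension $n$ and depends on at most two parameters.

Let $C$ be a {\bf tree}, that is, a connected compact nodal curve of
arithmetic genus $0$. It is the central fibre of a surface $\cC\to\Delta$
obtained from $\C P^1\times\Delta$ by successively blowing up smooth points
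of the central fibre. A bundle on $C$ which is globally generated on each
component is globally generated and has $H^1=0$, and these properties persist
under small deformations. The pairs $(\lambda,\ f:\cC_\lambda\to M)$ with
$f^*TM$ globally generated form a manifold $\cH$. The map $\cH\to\Delta$ is a
submersion with relative tangent spaces $H^0(f^*TM)$.

\section{Holography principle for families}

\subsection{The local holography principle}

Fix a family $(T,\cS,p,e)$ in $M$ and a locally Stein domain $E$ over $M$.
Let $T_E$ be the \'etal\'e space of the sheaf which assigns to an open set
$V\subset T$ the lifts of $e|_{p^{-1}(V)}$ to $E$. Since $p$ is proper with
connected fibres, (D1) and (D2) show that $T_E$ is a domain over $T$, whose
points over $t$ are the lifts $\sigma:\cS_t\to E$. The map
\[
 p^*T_E\arrow e^*E,\qquad (y,\sigma)\longmapsto (y,\sigma(y))
\]
of domains over $\cS$ is injective by (D1). We use it to regard $p^*T_E$ as
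an open subset of $e^*E$.

The next proposition is our main analytic tool. It is a form of the
classical propagation of extendability along complex submanifolds
(compare \cite{Hi}, \cite{HT}).

\begin{proposition}\label{closed}
For any family, $p^*T_E$ is a union of connected components of $e^*E$.
\end{proposition}
\begin{proof}
We must show that a point $(y,\xi)$ of the closure of $p^*T_E$ belongs to
$p^*T_E$.

\step{1} Choose a product chart $W=V\times\Delta^k$ around $y$, where $V$ is
a coordinate ball in $T$, and a section $\tau$ of $e^*E$ over $W$ through
$(y,\xi)$. There are a point $y'\in W$, as close to $y$ as we wish, and a
section $\sigma$ over the fibre of $p$ through $y'$, with
$\sigma(y')=\tau(y')$. Write $\B_r$ for the ball of radius $r$ centred at
$p(y')$. After rescaling we may assume $p(y)\in\B_1\subset V$.

By (D2), $\sigma$ extends to $p^{-1}(\B_r)$ for small $r$. For $r\leq 1$ such
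an extension is unique and equals $\tau$ on $\B_r\times\Delta^k$. It
therefore suffices to reach $r=1$. Suppose that the largest possible $r$ is
less than $1$. Call a boundary point of $p^{-1}(\B_r)$ {\bf regular} if
$\sigma$ converges along some sequence tending to it. By (D3), $\sigma$
extends across each regular point. For every $t\in\partial\B_r$ the fibre
$\cS_t$ contains regular points, namely those in $W$.

\step{2} Fix $t\in\partial\B_r$, and let $V'\times\Delta^k$, $t\in V'$, be any
product chart over which the components of $e^*E$ are Stein. We claim that
if one point of $\{t\}\times\Delta^k$ is regular, then all are. Applying an
automorphism of $\Delta^k$, assume that $(t,0)$ is regular. Take a small ball
$\B(c,\varepsilon)\subset\B_r$ with $t$ on its boundary. For $\varepsilon$
and $\delta$ small, $\sigma$ and its extension across $(t,0)$ define a
section over
\[
 \Omega=\big(\B(c,\varepsilon)\times\Delta^k\big)\cup
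        \big(\B(c,2\varepsilon)\times\delta\Delta^k\big).
\]
This is a complete Reinhardt domain centred at $(c,0)$. Holomorphic functions
on it extend to its logarithmically convex hull, which contains
\[
 \B(c,2^\theta\varepsilon)\times\delta^\theta\Delta^k
 \quad\text{for all }0<\theta<1,
\]
and hence contains $\{t\}\times\Delta^k$. The claim follows from (D4).

\step{3} Since $\cS_t$ is connected, all boundary points are regular. Thus
$\sigma$ extends continuously to the compact set $p^{-1}(\overline\B_r)$, and
by (D2) to a neighbourhood of it. This contradicts the choice of $r$.
\end{proof}

\subsection{Continuation along chains}

Let $X$ be a connected manifold, $Q$ a possibly disconnected manifold, and
$a,b:Q\to X$ two submersions. A {\bf $Q$-chain} from $x$ to $x'$ is a sequence
$q_1,\dots,q_l\in Q$ with $a(q_1)=x$, $b(q_i)=a(q_{i+1})$ and $b(q_l)=x'$.
The chains of length $l$ form a manifold $Q_l$, and the two endpoint maps
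$a_l,b_l:Q_l\to X$ are submersions.

\begin{lemma}\label{chains}
Suppose that any two points of $X$ are joined by a $Q$-chain. Let $G$ be a
domain over $X$ such that $a^*G\cong b^*G$ over $Q$. Then $G$ is a covering
of $X$.
\end{lemma}
\begin{proof}
Composing the isomorphisms gives $a_l^*G\cong b_l^*G$. Fix $x_0\in X$. Then
$b_l^*G$ is trivial over the manifold $a_l^{-1}(x_0)$. The images of these
manifolds under the maps $b_l$ cover $X$. By Sard's theorem, one of the maps
$b_l:a_l^{-1}(x_0)\to X$ is a submersion at some point, and so has a section
over a non-empty open set $V$. Hence $G$ is trivial over $V$.

For any $x\in X$, choose a chain from $x$ to a point of $V$, and a local
section $c$ of $a_l$ through this chain. Near $x$ the map $b_l\circ c$ takes
values in $V$, so $G\cong(b_l\circ c)^*G$ is trivial near $x$.
\end{proof}

\begin{proposition}\label{covering}
Consider a free ample family, or a component of the space of very free maps.
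Then $T_E$ is a covering of $T$ for each locally Stein domain $E$ over $M$.
Moreover, any two members are joined by a chain of members.
\end{proposition}
\begin{proof}
For $y\in\cS_t$, put $K_y=dp(\ker d_ye)\subset T_tT$. These subspaces span
$T_tT$. Indeed, if a linear form $\lambda$ vanishes on all of them, then
$\lambda\circ dp$ descends to a holomorphic section of
$e^*\Omega^1_M|_{\cS_t}$ which vanishes on $T\cS_t$. In the first case this is
a section of the conormal bundle, and in the second a section of
$f^*\Omega^1_M$. Both bundles are duals of ample bundles, so $\lambda=0$.

Let $Q\subset\cS\times_M\cS$ be the set of pairs lying in the same connected
component of a fibre of $e$. It is open, because a path in a fibre of a
submersion can be moved to nearby fibres. Let $a,b:Q\to T$ be the two
projections followed by $p$. Both $a^*T_E$ and $b^*T_E$ are open subsets of
$Q\times_ME$. They are equal by Proposition \ref{closed}: if $F$ is a
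component of $e^{-1}(x)$ and $\xi\in E$ lies over $x$, then $F\times\{\xi\}$
is a connected subset of $e^*E$.

Being joined by a $Q$-chain is an equivalence relation on $T$. Given $t$,
choose $y_1,\dots,y_l\in\cS_t$ with $\sum K_{y_i}=T_tT$. On the tangent space
of $Q$ at $(y_i,y_i)$, the map $(da,\ db-da)$ has image $T_tT\oplus K_{y_i}$.
Therefore $b_l:a_l^{-1}(t)\to T$ is a submersion at the chain
$(y_1,y_1),\dots,(y_l,y_l)$. Thus the equivalence classes are open, and there
is only one. This proves the second assertion, and Lemma \ref{chains} gives
the first.
\end{proof}

We call a lift of a map $g:Y\to M$ {\bf global} if it equals $s\circ g$ for a
section $s$ of $E$ over $M$.

\begin{corollary}\label{invariance}
In the situation of Proposition \ref{covering}, if all lifts of $e|_{\cS_t}$
to $E$ are global for one $t\in T$, then the same holds for all $t$.
\end{corollary}
\begin{proof}
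Sections of $E$ give sections of the covering $T_E\to T$. If these exhaust
one fibre, they exhaust every fibre.
\end{proof}

\subsection{Holography principle for free families}\label{proofmain}

\begin{proposition}\label{general}
Let $M$ be covered by a free family satisfying (a) and (b). Then every
connected locally Stein domain $E$ over $M$ which has a section over some
member is a covering of $M$.
\end{proposition}
\begin{proof}
The projection $e^*E\to E$ is open and surjective, and its fibres over a
dense set are connected. If $e^*E$ were a disjoint union of two non-empty open
sets, their images would cover $E$ and so overlap in a non-empty open set,
over which all fibres would be disconnected. Hence $e^*E$ is connected. Since
$T_E\neq\emptyset$, Proposition \ref{closed} gives $e^*E=p^*T_E$.

Let $Q=\cS\times_T\cS$, and let $a,b:Q\to M$ be the two projections followed
by $e$. Both $a^*E$ and $b^*E$ are identified with the pullback of $T_E$. By
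(b), Lemma \ref{chains} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A section over a member takes values in one component of $E$. By Proposition
\ref{general} this component is a covering of $M$, so it maps isomorphically
onto $M$. Hence the member is holographic. The assertion about (b) is
contained in Proposition \ref{covering}.

Let now $M$ be projective, and consider the complete family of $S$. Then
$e:\cS\to M$ is a smooth morphism of irreducible algebraic varieties. If (a)
fails, its general fibre is disconnected, so there is a rational function $f$
on $\cS$ which is algebraic over $\C(M)$ and does not belong to $\C(M)$. Write
\[
 c_0f^d+c_1f^{d-1}+\dots+c_d=0,\qquad c_i\in H^0(M,L),\quad c_0\neq 0,
\]
for a suitable line bundle $L$. The rational section $c_0f$ of $e^*L$
satisfies a monic equation, so it is holomorphic and takes finitely many
values on each fibre of $e$. As $e$ is a submersion, $c_0f$ is locally pulled
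back from $M$. It thus defines a lift of $e$ to the \'etal\'e space of
sections of $L$. Restricting this lift to the fibre $\cS_t\cong S$, we obtain
a holomorphic section $\varphi$ of $L$ near $S$, with $e^*\varphi=c_0f$ near
$\cS_t$. If $\varphi$ or $\varphi/c_0$ extended to $M$, then $f$ would belong
to $\C(M)$.
\end{proof}

\begin{remark}
Let a connected complex Lie group $G$ act transitively on a simply connected
$M$, and let $\widetilde S$ be a resolution of an irreducible compact
subvariety $S\subset M$ of positive dimension. The family
$G\times\widetilde S\to M$ is free. It satisfies (a) because the stabilizers
are connected. So $S$ is holographic whenever its translates satisfy (b).
This recovers the statements (i) and (ii) of \cite{Ko3}, with no algebraicity
assumption.
\end{remark}

\subsection{Submanifolds of large dimension}\label{large}

Let $Y,Y'$ be compact connected $k$-dimensional submanifolds with ample normal
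bundles in an $n$-dimensional complex manifold $X$, with $2k\geq n$. Both are
projective, since the determinants of their normal bundles are ample. Put
\[
 \nu(Y,Y')=\int_{Y'}[Y]\smile c_1(NY')^{2k-n},
\]
where $[Y]$ comes from the Thom class in $H^{2(n-k)}(X,X\setminus Y)$. This
number does not change when $Y$ and $Y'$ move in families. By excision,
$\nu(Y,Y')=\sum_Z\nu_Z$, where $Z$ runs over the connected components of
$Y\cap Y'$ and $\nu_Z$ depends only on the germ of $(X,Y,Y')$ along $Z$.

\begin{claim}\label{positive}
Each $\nu_Z$ is positive.
\end{claim}
\begin{proof}
Give $Z$ the scheme structure of the intersection. The normal cone of $Z$ in
$Y'$ is a purely $k$-dimensional algebraic subcone of $NY|_Z$. Deformation to
the normal cone, which is defined on any complex manifold, identifies $\nu_Z$
with the degree, with respect to $\det NY'$, of the intersection of this cone
with the zero section (\cite[\S\S 6.1, 19.2]{F}). The theorem of Fulton and
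Lazarsfeld says that for a non-empty cone of pure dimension at least $r$ in an
ample bundle of rank $r$ on a projective scheme, this intersection has
positive degree with respect to every ample line bundle (\cite{FL},
\cite[Theorem 12.1]{F}). Here $r=n-k\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range} (1)]
Let $\sigma_0$ be a section of a locally Stein domain $E$ over a member $S$.
We may assume $E$ connected. Let $T'$ be the component of $T_E$ containing
$\sigma_0$. For $\sigma\in T'$ over $t$, the image $Y_\sigma\subset E$ of
$\sigma$ is a submanifold with the same normal bundle as $S_t$. Deforming to
$\sigma_0$, we get
\begin{equation}\label{equal}
 \nu(Y_\sigma,Y_{\sigma'})=\nu(S,S)=\nu(S_t,S_{t'})
\end{equation}
for all $\sigma,\sigma'\in T'$ over $t,t'$. This number is positive by Claim
\ref{positive}.

\step{1} The map $T'\to T$ is surjective. Indeed, let $t(u)$, $u\in[0,1]$, be
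a path in $T$, with a lift $\sigma_u\in T'$ for $u<u_0$. By \eqref{equal},
there are points $y_u\in\cS_{t(u)}$ such that $\sigma_u(y_u)$ lies in the
compact set $\sigma_0(S)$. Along some sequence $u\to u_0$, the points
$(y_u,\sigma_u(y_u))$ converge in $e^*E$. By Proposition \ref{closed} they
converge in $p^*T_E$, so the $\sigma_u$ converge in $T'$. By (D3), applied on
the interval, the lift extends across $u_0$. Thus all paths lift.

\step{2} Regard $\sigma,\sigma'\in T'$ as sections over $S_t,S_{t'}$. By (D1),
they agree on a union of components of $S_t\cap S_{t'}$, and this union is
the image of $Y_\sigma\cap Y_{\sigma'}$. The local numbers $\nu_Z$ of these
components are the same in $E$ and in $M$. By \eqref{equal} and Claim
\ref{positive}, there are no other components. Hence $\sigma=\sigma'$ on all
of $S_t\cap S_{t'}$. It follows that $T'\cong T$, and that the resulting lift
$h:\cS\to E$ has the form $s\circ e$ for a map of sets $s:M\to E$.

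\step{3} It remains to produce a continuous section. Since $e$ is surjective,
it is a submersion on a dense open set $\cS'\subset\cS$, and $s$ is continuous
on the open set $M'=e(\cS')$. The complement of $M'$ consists of critical
values, so it lies in a countable union of complex submanifolds of positive
codimension. Therefore $V\cap M'$ is connected and dense in $V$ for every ball
$V\subset M$.

For $y\in\cS$, let $s_y$ be a section of $E$ through $h(y)$ over a ball
$V\ni e(y)$. Then $s_y\circ e=h$ near $y$, so $s_y=s$ at some point of
$V\cap M'$, and hence on all of $V\cap M'$. By density, the sections $s_y$
agree on overlaps. They glue to a section extending $\sigma_0$.
\end{proof}

\section{Holography principle for ample rational curves}\label{curves}

\subsection{The envelope of a curve and twistor spaces}

\begin{proof}[Proof of Theorem \ref{rational} (1)]
Pull the complete family of $S$ back to the universal cover $\widetilde T$ of
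its base, with base point $t_0$ corresponding to $S$. The total space
$\widetilde\cS$ is simply connected. Let $\rho$ be the smallest admissible
relation for the submersion $\widetilde\cS\to M$, and put
\[
 \widehat M=\widetilde\cS/\rho.
\]
By Lemma \ref{quotient}, this is a connected domain over $M$ with the required
image. By minimality of $\rho$, every lift of $\widetilde\cS\to M$ to a domain
over $M$ factors through the quotient map $q:\widetilde\cS\to\widehat M$.
Applying this to a lift of $q$ to the universal cover of $\widehat M$, we
obtain a section of that cover. So $\widehat M$ is simply connected.

The map $q$ defines a free ample family in $\widehat M$, whose member at $t_0$
is a lift of $S$. Let $E$ be a locally Stein domain over $\widehat M$. By
Proposition \ref{covering} and simple connectedness of $\widetilde T$, a
section of $E$ over this member extends to a lift $\widetilde\cS\to E$ of $q$.
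Since $E$ is also a domain over $M$, this lift factors through a section
$\widehat M\to E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational} (2)]
Let $j:M\to\cS$ be a section of $e$, and $E$ a locally Stein domain over $M$.
Then $G=j^*p^*T_E$ is an open subset of $j^*e^*E=E$. By Proposition
\ref{covering} it is a covering of $M$, hence a union of sections over $M$.
Take $x\in M$ and $t=p(j(x))$. Any lift $\sigma:\cS_t\to E$ sends $j(x)$ into
$G$, so it is global by (D1). By Corollary \ref{invariance}, every member is
holographic. On a twistor space, $j$ assigns to each point the twistor line
through it.
\end{proof}

\subsection{Existence of holographic curves}

\begin{proof}[Proof of Theorem \ref{rational} (3)]
We construct a tree all of whose lifts are global, and then smooth it. Below,
$E$ is an arbitrary locally Stein domain over $M$; none of the curves we
choose depends on it.

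\step{1} Let $x\in M$. Composing an ample curve through $x$ with a double
cover of $\C P^1$, we obtain a very free map $f$ with $f(0)=f(\infty)=x$,
where $0$ and $\infty$ are exchanged by the covering involution. Any lift of
$f$ is invariant under this involution by (D1), since the involution has a
fixed point.

Evaluation at $\{0,\infty\}$ is a submersion. Hence there are a ball $V\ni x$
and very free maps $f_{u,v}$, depending continuously on $(u,v)\in V\times V$,
such that
\[
 f_{x,x}=f,\qquad f_{u,v}(0)=u,\qquad f_{u,v}(\infty)=v.
\]
By Proposition \ref{covering}, a lift of one of these maps to $E$ extends to a
continuous family of lifts $\tilde f_{u,v}$. The fibres of $E$ are discrete,
so $\tilde f_{u,v}(0)$ depends only on $u$, and $\tilde f_{u,v}(\infty)$ only
on $v$. We get two sections over $V$. They agree at $x$, and so coincide. Thus
\begin{quote}
$(*)$ for any lift of $f_{u,v}$, its values at $0$ and $\infty$ lie on one
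section of $E$ over $V$.
\end{quote}

\step{2} Triangulate $M$ so finely that for each oriented edge $uv$ the union
of the open stars $\St(u)\cup\St(v)$ lies in one of these balls, and fix a
corresponding map $f_{u,v}$. Fix a vertex $v_0$ and an edge path $\gamma_v$
from $v_0$ to each vertex $v$. Since $M$ is simply connected, for each edge
$uv$ the path $\gamma_u\cdot uv$ can be changed into $\gamma_v$ by finitely many
elementary moves: inserting or deleting a backtrack, and exchanging one side
of a triangle for the other two. There are finitely many edges, so some number
$L$ bounds the lengths of all paths which occur.

Define a tree $C$ and a map $\tau:C\to M$ as follows. For each edge path
$\gamma$ from $v_0$ of length at most $L$, take a line $C_\gamma$, mapped to
the endpoint of $\gamma$. Whenever $\gamma'=\gamma\cdot uv$, join $C_\gamma$ to
$C_{\gamma'}$ by a further line, attached at $0$ and $\infty$ and mapped by
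$f_{u,v}$. The points of attachment on each $C_\gamma$ are chosen distinct.

Every lift $\tilde\tau$ of $\tau$ is global. Indeed, by $(*)$ the point
$\tilde\tau(C_\gamma)$ lies on a section $s_\gamma$ over the star of the
endpoint of $\gamma$, and
\[
 s_\gamma=s_{\gamma\cdot uv}\quad\text{on }\St(u)\cap\St(v).
\]
The stars are connected, and the stars of the vertices of a simplex have a
common point. By (D1), $s_\gamma$ is therefore unchanged by elementary moves
among paths of length at most $L$. Hence $s_{\gamma_u\cdot uv}=s_{\gamma_v}$,
and the sections $s_{\gamma_v}$ glue to a section $s$ over $M$. By (D1) again,
$\tilde\tau=s\circ\tau$.

\step{3} Choose a smooth point $c_0\in C$ on a component which is not
contracted by $\tau$. The bundle $\tau^*TM(-c_0)$ is globally generated. Take
$\cC\to\Delta$ as in Subsection \ref{defo}, with a section $c_0(\lambda)$
through $c_0$, and consider the deformations of $\tau$ sending $c_0(\lambda)$
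to $\tau(c_0)$. After shrinking $\Delta$, they give a holomorphic map
\[
 e:\cC\times\B\arrow M,\qquad e|_{C\times\{0\}}=\tau,\qquad
 e(c_0(\lambda),b)=\tau(c_0),
\]
where $\B$ is a ball. The derivative of $e$ in $b$ is surjective at $(c,0)$ for
every $c\in C\setminus\{c_0\}$. We may assume that the maps
$e|_{\cC_\lambda\times\{b\}}$ with $\lambda\neq 0$ are very free. Fix one of
them, $g$. We show that every lift $\tilde g$ is global.

Let $\xi\in E$ be the value of $\tilde g$ at the marked point. Apply
Proposition \ref{closed} to the family
$(\cC\setminus C)\times\B\to(\Delta\setminus\{0\})\times\B$. The points
$((c_0(\lambda),b),\xi)$ form a connected subset of $e^*E$ meeting $p^*T_E$.
So $\tilde g$ extends to a lift $h$ of $e$ on $(\cC\setminus C)\times\B$, with
$h(c_0(\lambda),b)=\xi$.

This lift extends across each point $(c,0)$, $c\in C$. By (D3) it suffices to
find a sequence tending to $(c,0)$ along which $h$ is constant. For $c=c_0$ we
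use the points $(c_0(\lambda),0)$. For $c\neq c_0$, the implicit function
theorem gives a holomorphic map $\beta:W\to\B$ on a ball $W\subset\cC$ around
$c$, with $\beta(c)=0$ and $e(w,\beta(w))=\tau(c)$. Then $h(w,\beta(w))$ is
constant on the connected set $W\setminus C$.

We obtain a lift of $\tau$ with value $\xi$ at $c_0$. By Step 2, $\xi$ lies on
a section over $M$, and so $\tilde g$ is global.

\step{4} Since $n\geq 3$, a general deformation of $g$ is a very free
embedding. Its image is holographic by Corollary \ref{invariance}.
\end{proof}

\section{Failure of the holography principle}

\subsection{A manifold without meromorphic functions}\label{folded}

We glue an open subset of $\C P^n$ to itself near a complex curve, in such a
way that this curve is folded onto a disc. The inequality $2k<n$ leaves room
for the $k$-planes through identified points of the curve to meet nowhere else.

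\begin{proof}[Proof of Theorem \ref{range} (2)]
\step{1} Let $P(\zeta)=\zeta^3-3\zeta$ and $\alpha(r)=P(e^{2\pi ir})$. The
critical set of $\alpha$ is $\frac12\Z$. Put $D=\{|w|<3\}\subset\C$. There is
a connected open set $R\Subset\C\setminus\frac12\Z$ such that
\[
 \alpha(R)=D,\qquad R\cap(R-1)\neq\emptyset.
\]
Indeed, $D$ contains both critical values $\pm2$ of $P$, so $P^{-1}(D)$ is a
topological disc with smooth boundary. Remove from it three small closed discs
centred at $0,1,-1$. The remaining set $R'$ still maps onto $D$, because
$P(0)=P(\sqrt3)$ and $P(\pm1)=P(\mp2)$. Cut $R'$ along an arc from the hole at
$0$ to the outer boundary, and let $R$ consist of two consecutive sheets of
$\frac1{2\pi i}\log\zeta$, joined along their common edge.

Use coordinates $(r,w)\in\C\times\C^{n-1}\subset\C P^n$. Let $A$ be the
diagonal matrix whose entries are the logarithms of the first $n-1$ primes,
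and put
\[
 g(r,w)=(r+1,\ e^Aw),\qquad \Phi(r,w)=(\alpha(r),\ e^{-rA}w).
\]
Then $\Phi\circ g=\Phi$, and $\Phi$ is locally biholomorphic where
$r\notin\frac12\Z$. The sequences $m\mapsto m^jN^m$, for integers $j\geq0$ and
$N\geq1$, are linearly independent. Hence the $g$-orbit of a general point is
Zariski dense, and every $g$-invariant rational function is constant.

\step{2} Write $\C^{n-1}=\C^k\times\C^k\times\C^{n-1-2k}$. For
$r\in\overline R$, let $\Lambda_r\subset\C P^n$ be the $k$-plane whose affine
part consists of the points
\[
 \big(r,\ e^{rA}(z,rz,0)\big),\qquad z\in\C^k.
\]
The map $\Phi$ sends such a point to $(\alpha(r),z,rz,0)$. Put
$K=\bigcup_{r\in\overline R}\Lambda_r$, a compact set. Two distinct affine
points of $K$ have the same image only if they are of the form $(r,0)$ and
$(r',0)$, with $r\neq r'$.

Choose a neighbourhood $\Omega$ of $\overline R\times\{0\}$ which is relatively
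compact in $(\C\setminus\frac12\Z)\times\C^{n-1}$. Since $\Phi$ is locally
injective there, the set
\[
 \Gamma=\{(x,x')\in\overline\Omega\times\overline\Omega:\
 x\neq x',\ \Phi(x)=\Phi(x')\}
\]
is compact. It is disjoint from each $\Lambda_r\times\Lambda_r$, and the compact
set $\Gamma\setminus(\Omega\times\Omega)$ is disjoint from $K\times K$. So $K$
has a connected neighbourhood $X\subset\C P^n$ with
$\Gamma\cap(X\times X)\subset\Omega\times\Omega$. Identify two points of
$X\cap\Omega$ whenever they have the same image under $\Phi$. The resulting
equivalence relation is closed in $X\times X$, and its projections to $X$ are
local biholomorphisms. Therefore the quotient $M_1$ is a Hausdorff complex
manifold, and $X\to M_1$ is locally biholomorphic.

\step{3} Let $\B$ be a small ball around $1\in PGL(n+1,\C)$, and put
\[
 \cS=\{(r,\beta,x):\ r\in R,\ \beta\in\B,\ x\in\beta\Lambda_r\}.
\]
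This is a $\C P^k$-bundle over $T=R\times\B$. For $\B$ small enough, each
$\beta\Lambda_r$ lies in $X$, and its square is disjoint from $\Gamma$. Thus the
submersion $e_0:\cS\to X$, $(r,\beta,x)\mapsto x$, induces a submersion
$e_1:\cS\to M_1$ which embeds every fibre. The map
\[
 y:R\arrow\cS,\qquad y(r)=(r,1,(r,0))
\]
induces an isomorphism of fundamental groups. If $\alpha(r)=\alpha(r')$, then
$e_1(y(r))=e_1(y(r'))$.

Let $\rho$ be the smallest admissible relation for $e_1$ which contains all
pairs $(y(r),y(r'))$ with $\alpha(r)=\alpha(r')$. Put $M=\cS/\rho$, with
quotient map $e$. By Lemma \ref{quotient}, $M$ is a connected complex manifold,
locally biholomorphic to $M_1$, and $e$ is a surjective submersion. Each member
embeds in $M_1$, so it has a neighbourhood $U$ isomorphic to a neighbourhood of
$\beta\Lambda_r$ in $\C P^n$. In particular the family is free and ample.

\step{4} The manifold $M$ is simply connected. The map $\alpha:R\to D$ is open
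and surjective, so $e\circ y=\psi\circ\alpha$ for a continuous map
$\psi:D\to M$. Hence $e$ is trivial on $\pi_1$, and lifts to a map
$\tilde e$ from $\cS$ to the universal cover $\widetilde M$. Since $D$ is simply
connected and $R$ is connected, $\tilde e\circ y=\tilde\psi\circ\alpha$ for a
lift $\tilde\psi$ of $\psi$. As $\widetilde M$ is a domain over $M_1$, the
relation defined by $\tilde e$ is admissible. It contains the pairs above, and
hence contains $\rho$. So $\tilde e$ descends to a section of
$\widetilde M\to M$.

\step{5} Let $F\in\Mer(M)$. Near one member, $F$ is a meromorphic function on a
neighbourhood of a $k$-plane, so it is the restriction of a rational function
$f$ on $\C P^n$ (Theorem \ref{main}, or \cite{Ba}). By the identity theorem,
$F\circ e=f\circ e_0$ on all of $\cS$. Choose $r$ with $r,r+1\in R$. At the
point $e(y(r))=e(y(r+1))$, the function $F$ defines a germ on $M_1$. Its
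pullbacks to $X$ at $(r,0)$ and $(r+1,0)$ are both germs of $f$. Near $(r,0)$,
the points $x$ and $g(x)$ have the same image in $M_1$. Thus $f\circ g=f$, and
$f$ is constant by Step 1.

So $\Mer(M)=\C$, whereas $\Mer(U)$ has transcendence degree $n$. It follows
that $\dim H^0(M,K_M^{-1})\leq 1$, while $K_M^{-1}|_U\cong\calo(n+1)|_U$. Hence
both (i) and (ii) fail.
\end{proof}

\subsection{A rational projective manifold}\label{lattes}

\begin{lemma}\label{onefamily}
Let $M$ be a rational projective manifold. There is an irreducible component
$H$ of the space of $2$-free maps whose curves pass through every point of $M$.
\end{lemma}
\begin{proof}
We smooth bouquets, as in \cite[Remark 7]{Ko4}. Fix $x_0\in M$, and consider
the components $H_i$ of the smooth space of $2$-free maps with
$f(\infty)=x_0$. Each evaluation map $H_i\times\C\to M$ is smooth, so its image
is Zariski open. These images cover $M$: any two points lie on a very free
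curve (\cite[IV.3.9]{Ko1}), which we may compose with a general double cover.
So finitely many of them, those of $H_1,\dots,H_m$, already cover $M$.

Let $C$ be the tree formed by a line $C_0$ and lines $C_1,\dots,C_m$ attached
to it at their points $\infty$. The maps $\tau:C\to M$ with $\tau(C_0)=x_0$ and
$\tau|_{C_i}\in H_i$ form a connected subset of the manifold $\cH$ of Subsection
\ref{defo}. Let $\cH_0$ be the component containing it. The part of $\cH_0$
over $\Delta\setminus\{0\}$ is connected, so it maps to one component $H'$ of
the space of $0$-free maps. Let $H$ be the Zariski open set of $2$-free maps in
the smooth irreducible variety $H'$.

Given $x\in M$, choose $\tau$ as above with $\tau(c)=x$ for a point
$c\in C_i\setminus C_0$. Then $\tau^*TM(-2c)$ is globally generated. So $\tau$
deforms to nearby fibres of $\cC$ with the value $x$ along a section through
$c$, and these deformations belong to $H$.
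\end{proof}

\begin{proof}[Proof of Theorem \ref{range} (3)]
\step{1} Let $A$ be an elliptic curve, $Y=A\times(\C P^1)^{n-1}$, and
\[
 \iota(a,z_1,\dots,z_{n-1})=(-a,-z_1,\dots,-z_{n-1}).
\]
The set $\Fix\iota=A[2]\times\{0,\infty\}^{n-1}$ is finite, and $d\iota=-1$ at
each of its points. Let $\widetilde Y$ be the blow-up of this set. On
$\widetilde Y$ the involution fixes exactly the exceptional divisors, so
$M=\widetilde Y/\iota$ is smooth and projective. If $u,v$ are Weierstrass
coordinates on $A$, with $v$ odd, then $\C(M)=\C(u,vz_1,\dots,vz_{n-1})$. Thus
$M$ is rational, and in particular simply connected.

The map $\mu(a,z)=(3a,z)$ is \'etale of degree $9$, commutes with $\iota$, and
is the identity on $\Fix\iota$. Put
$\Sigma_0=\mu^{-1}(\Fix\iota)\setminus\Fix\iota$, a finite set. Then $\mu$
induces a surjective \'etale map
$\widetilde Y\setminus\Sigma_0\to\widetilde Y$, under which a point is fixed by
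$\iota$ if and only if its image is. Passing to quotients, we obtain a
surjective \'etale morphism of generic degree $9$,
\[
 \Phi:\ M\setminus\Sigma\arrow M,
\]
where $\Sigma$ is the finite image of $\Sigma_0$.

\step{2} Take $H$ from Lemma \ref{onefamily}. Let $H^\circ\subset H$ be the
Zariski open set of maps $f$ which avoid $\Sigma$ and for which $\Phi\circ f$ is
an embedding. We claim that each $x\in M\setminus\Sigma$ lies on a curve from
$H^\circ$. The set $H_x=\{f\in H: f(0)=x\}$ is non-empty. Evaluation at
subschemes of length at most $3$ is a submersion on $H$, and $\Phi$ has finite
fibres. Hence, for fixed $z,z'\in\C P^1$, each of the following conditions has
codimension at least $n$ in $H_x$:
\begin{itemize}
\item $f(z)\in\Sigma\cup\Phi^{-1}(\Phi(x))$, where $z\neq 0$;
\item $df(z)=0$;
\item $\Phi(f(z))=\Phi(f(z'))$, where $0,z,z'$ are distinct.
\end{itemize}
They depend on at most two parameters and $n\geq 3$, so a general $f\in H_x$
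belongs to $H^\circ$.

\step{3} The curves $\Phi(f(\C P^1))$, $f\in H^\circ$, are smooth. They are ample
because $\Phi$ is \'etale, they form a connected family because $H$ is
irreducible, and they cover $M$ because $\Phi$ is surjective. Let $S$ be one of
them. Then $\Phi$ maps a neighbourhood $U'$ of $f(\C P^1)$ biholomorphically
onto a connected neighbourhood $U$ of $S$. Take
$\varphi\in\C(M)\setminus\Phi^*\C(M)$. The function
$\varphi\circ(\Phi|_{U'})^{-1}\in\Mer(U)$ does not extend to $M$, since an
extension $\psi$ would satisfy $\varphi=\Phi^*\psi$. Thus (ii) fails. By Theorem
\ref{main}, the complete family of $S$ does not satisfy (a), and so (i) fails
too when $U$ is small.
\end{proof}

\end{document}
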